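\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CU}{\mathcal U}
\newcommand{\CP}{\mathcal P}
\newcommand{\CF}{\mathcal F}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CC}{\mathcal C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Capp}{\operatorname{Cap}_p}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Optimal drums in high dimensions]{Optimal drums under non-isotropic perimeter constraints are round in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize the principal Dirichlet eigenvalue of the Laplacian over domains in $\R^d$, $d\ge3$, whose perimeter with respect to a given norm is prescribed. The planar case was treated by Biskup and Procaccia. We prove a sharp Faber--Krahn inequality that holds for every norm and every domain. It implies that the Euclidean ball uses less than $\mathrm e$ times the perimeter of any other drum with the same base frequency, whatever the norm and the dimension. For norms with the symmetries of $\mathbb Z^d$ we show that this factor tends to one as $d\to\infty$, and that every optimal drum differs from a Euclidean ball by a vanishing fraction of its volume, uniformly in the norm. This includes crystalline norms such as $\ell^1$ and $\ell^\infty$. No convexity or smoothness of the domains is assumed.
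\end{abstract}

\maketitle

\section{Main results}

Which drum has the lowest base frequency when the cost of its rim depends on the orientation? In the plane, Biskup and Procaccia~\cite{BP} showed that the answer is a unique convex set with the facets and corners dictated by the norm. For the $\ell^1$ and $\ell^\infty$ norms it is a square. They pointed out that their method is confined to two dimensions and that they had no direct description of the optimal shape. This paper concerns dimensions three and higher. We state the results first and discuss their background in Section~\ref{sec2}.

\subsection{The model and main theorems}
Throughout, $d\ge3$ and $n:=d-1$. We write $B_R$ for the open Euclidean ball of radius $R$ about the origin, $B:=B_1$, and $|E|$ for Lebesgue measure. Let $\CU$ be the class of non-empty connected open subsets of $\R^d$ with finite measure and finite perimeter. Given a norm $\rho$, set
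\[
\lambda(U):=\inf\bigl\{\|\nabla g\|_2^2\colon g\in C_c^\infty(U),\ \|g\|_2=1\bigr\},
\qquad
\CP(U):=\int_{\partial^*U}\rho(\nu)\dd\mathcal H^{n},
\]
where $\nu$ is the unit normal on the reduced boundary. By scaling, it is equivalent to minimize $\lambda$ at fixed $\CP$, to minimize $\CF:=\lambda+\CP$, or to minimize the scale-invariant quantity
\[
\CJ(U):=\lambda(U)^{n/2}\,\CP(U).
\]
We call the minimizers of $\CJ$ over $\CU$ \emph{optimal drums}. The ratio
\[
\kappa(\rho):=\inf_{U\in\CU}\CJ(U)/\CJ(B)
\]
is the smallest fraction of the perimeter of $B$ with which one can build a drum of the same frequency as $B$.

For real $k\ge1$, let $j_k$ be the first positive zero of the Bessel function $J_{k/2-1}$. For integer $k$, the principal eigenvalue of the unit ball in $\R^k$ is $j_k^2$.

\begin{theorem}[Faber--Krahn inequality for every norm]\label{thm1}
For every norm $\rho$ on $\R^d$ and every $U\in\CU$,
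\begin{equation}\label{E:main}
\lambda(U)\ge j_{d-1}^2\Bigl(\frac{\CP(B)}{\CP(U)}\Bigr)^{2/(d-1)}.
\end{equation}
In each dimension, $j_{d-1}^2$ is the largest constant for which this holds for all norms. In particular,
\begin{equation}\label{E:e}
\frac1{\mathrm e}<\Bigl(\frac{j_{d-1}}{j_d}\Bigr)^{d-1}\le\kappa(\rho)\le1 .
\end{equation}
\end{theorem}

Since $\inf\CF=\kappa(\rho)^{2/(d+1)}\min_t\CF(B_t)$, the optimal value is determined, up to a relative error of $2/d$, by the average of $\rho$ over the sphere.

Next we turn to the shape. We call $\rho$ \emph{lattice symmetric} if it is invariant under permutations and sign changes of the coordinates. We call $U$ \emph{solid} if $x\in U$ and $|y_i|\le|x_i|$ for all $i$ imply $y\in U$.

\begin{theorem}[Optimal drums are round]\label{thm2}
There are absolute constants $C$ and $d_0$ such that the following holds for all $d\ge d_0$ and all lattice symmetric norms $\rho$ on $\R^d$. We have
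\begin{equation}\label{E:value}
\kappa(\rho)\ge1-C\,\frac{\log\log d}{\log d}.
\end{equation}
Optimal drums exist. Every optimal drum $U$, scaled so that $\lambda(U)=\lambda(B)$ and suitably translated, satisfies
\begin{equation}\label{E:shape}
\frac{|U\triangle B|}{|B|}\le C\,\frac{\log\log d}{\sqrt{\log d}} .
\end{equation}
The same bound holds for every solid $U\in\CU$ with $\lambda(U)=\lambda(B)$ and $\CP(U)\le\CP(B)$.
\end{theorem}

A dilation by $1+1/d$ changes volume by a constant factor. So \eqref{E:shape} locates the boundary, in most directions, to within $o(1/d)$.

\subsection{Comparison with the Wulff shape}
The sets of least perimeter at fixed \emph{volume} are the homothetic copies of the Wulff shape
\[
W:=\{x\colon x\cdot y<\rho(y)\text{ for all }y\ne0\}.
\]
It determines the norm and need not be at all round. For the $\ell^1$ norm, $W$ is a cube, and Stirling's formula gives $\CJ(W)/\CJ(B)=(2\pi/\mathrm e+o(1))^{d/2}$. Thus the analogue of the planar optimizer is exponentially far from optimal. In fact, the planar examples already break down in dimension three.

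\begin{theorem}[Polyhedral Wulff shapes are not optimal]\label{thm3}
If $d\ge3$ and $W$ is a polytope, then $W$ is not an optimal drum.
\end{theorem}

\section{Earlier work, key ideas, remarks and outline}\label{sec2}

\subsection{Earlier work}
The functional $\CF$ comes from the random walk penalized by the boundary of its range, introduced by Berestycki and Yadin~\cite{BY}. In~\cite{BP2} its minimizer is identified as the low-temperature limit shape of a planar version of that model. The norm there is a surface tension and inherits the symmetries of the lattice, which explains the hypothesis of Theorem~\ref{thm2}.

For the Euclidean norm the ball is optimal by the isoperimetric and Faber--Krahn inequalities. The literature in that case is devoted to higher eigenvalues and to regularity; see \cite{BBH,DV,LP}. Anisotropic Faber--Krahn inequalities such as~\cite{BFK} replace the Laplacian by an operator built from $\rho$, which makes symmetrization onto $W$ available. In our problem the two terms favor different shapes, and neither the Euclidean nor the Wulff symmetrization decreases both. I know of no earlier published result that identifies the optimal drum, even asymptotically, for a crystalline norm in $d\ge3$.

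The proof of Theorem~\ref{thm1} uses a Brunn--Minkowski inequality for capacity. For convex sets such inequalities are due to Borell~\cite{Bo}, to Colesanti and Salani~\cite{CS} and, with anisotropy, to Akman, Gong, Hineman, Lewis and Vogel~\cite{AGHLV}. Akman~\cite{Ak} recently removed convexity for the Euclidean $p$-capacity. We need an anisotropic variant in which one summand is a ball. We prove it by the comparison method of \cite{Bo,CS,AGHLV} and claim no novelty for this step.

\subsection{Main ideas and their limitations}
For the seminorm $\rho(x)=|x_1|$, the perimeter controls the projection of $U$ along the first axis, and \eqref{E:main} is the Faber--Krahn inequality in $\R^{d-1}$. A general norm comes with no projection. As a substitute we construct a measure $\mu$ that assigns to the level sets of the eigenfunction $u$ their capacity, and to other sets at most their capacity. Translating $u^2$ can then only lower its $\mu$-integral. This shows that the Rayleigh quotient of $u$ \emph{with respect to $\mu$} is at most $\lambda(U)$. The Brunn--Minkowski inequality shows that $\mu$ has the isoperimetry of a space of dimension $d-1$.

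For Theorem~\ref{thm2} we have to recover the lost dimension. We first confine the drum to a ball of radius $1+o(d^{-1/2})$. At this precision the radial variable can be integrated out, and the eigenvalue constraint becomes an entropy inequality in Gauss space. We then bound the perimeter from below using the vector field $\nabla\tilde\rho\circ T$, where $\tilde\rho$ is a smoothing of $\rho$ and $T$ is a Brenier map. This is a relative of Gromov's proof of the Wulff inequality (see~\cite{FMP}), and compositions of this kind also appear in~\cite{DMSV}. The other inputs are Cordero-Erausquin's transport proof of the logarithmic Sobolev inequality~\cite{CE}, the dimension-free stability of that inequality~\cite{DEFFL}, and Talagrand's hypercontractive method~\cite{Ta}, which was applied to unconditional norms in~\cite{Ti}.

These arguments give convexity and uniqueness only in the asymptotic sense of \eqref{E:shape}. They do not settle whether optimal drums are exactly convex and unique in a fixed dimension $d\ge3$.

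\subsection{Further remarks}

\begin{remark}
The expansion $j_{2\alpha+2}=\alpha+c\,\alpha^{1/3}+O(\alpha^{-1/3})$, see~\cite{Wa}, shows that the lower bound on $\kappa(\rho)$ in \eqref{E:e} tends to $1/\mathrm e$. Hence $\mathrm e$ is the best dimension-free factor, and \eqref{E:value} fails without some assumption on the norm.
\end{remark}

\begin{remark}
We prove nothing about the random walk itself. Theorem~\ref{thm2} does say that a limit shape governed by $\CF$ with a lattice symmetric surface tension must be nearly a ball when $d$ is large. The bound is uniform in the norm, and hence in any parameter of the model, such as the temperature.
\end{remark}

\subsection{Outline}
Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3} are proved in Sections~\ref{sec3}, \ref{sec4} and~\ref{sec5}, respectively. Two elementary facts will be used repeatedly. First, the substitution $s=r^k$ in the radial Rayleigh quotient gives
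\[
\frac{j_k^2}{k^2}=\inf_{\phi(1)=0}\frac{\int_0^1s^{2-2/k}\phi'(s)^2\dd s}{\int_0^1\phi(s)^2\dd s}.
\]
The right-hand side is non-increasing in $k$, so
\begin{equation}\label{E:jj}
j_n\ge\tfrac nd\,j_d .
\end{equation}
Second, if $u$ is the principal eigenfunction of $U$ and $\chi$ is bounded and Lipschitz, then
\begin{equation}\label{E:IMS}
\int|\nabla(\chi u)|^2=\lambda(U)\int\chi^2u^2+\int|\nabla\chi|^2u^2 .
\end{equation}
Principal eigenfunctions are taken positive, normalized in $L^2$, and extended by zero.

\section{The sharp inequality}\label{sec3}

\subsection{A Faber--Krahn principle for capacities}
The core of the proof uses only a few properties of a set function.

\begin{definition}
Let $k>1$. A function $\CC$ from the compact subsets of $\R^d$ to $[0,\infty)$ is a \emph{$k$-dimensional capacity} if it is monotone and translation invariant, vanishes on $\emptyset$, and satisfies
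\begin{gather}
\CC(A\cup A')+\CC(A\cap A')\le\CC(A)+\CC(A'),\label{E:sub}\\
\CC(A+t\overline B)^{1/k}\ge\CC(A)^{1/k}+t\qquad(A\ne\emptyset,\ t>0).\label{E:BM}
\end{gather}
\end{definition}

\begin{proposition}\label{prop-FK}
If $\CC$ is a $k$-dimensional capacity and $D$ is a bounded smooth domain, then $\lambda(D)\ge j_k^2\,\CC(\overline D)^{-2/k}$.
\end{proposition}

Let $u$ be the principal eigenfunction of $D$. We first construct the measure described in Section~\ref{sec2}.

\begin{lemma}\label{lem-mu}
There is a Radon measure $\mu$ such that, with $r(t):=\mu(u>t)^{1/k}$,
\begin{enumerate}
\item[(a)] $r(t)^k=\CC(u\ge t)$ for almost every $t>0$;
\item[(b)] $\int_D|\nabla u|^2\dd\mu\le\lambda(D)\int u^2\dd\mu$;
\item[(c)] $\int_Dy(u)|\nabla u|\dd\mu\ge\int_0^\infty y(t)\,k\,r(t)^{k-1}\dd t$ for every Borel function $y\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in C_c(\R^d)$ put $N(f):=\int_0^\infty\CC(f\ge t)\dd t$. By \eqref{E:sub} and Choquet's theorem~\cite{Ch}, $N$ is sublinear. It is continuous under uniform convergence with uniformly bounded supports. For $0<\epsilon<1$ let $u_\epsilon(x):=\max_{|a|\le\epsilon}u(x+a)$.

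The Hahn--Banach theorem gives a linear functional that is at most $N$ and agrees with $N$ at $u_\epsilon$. It is positive, since $N(f)=0$ for $f\le0$, so it is a Radon measure $\mu_\epsilon$.

Let $\Phi$ be smooth and non-decreasing with $\Phi(0)=0$. Then $N(\Phi(f))=\int_0^\infty\Phi'(t)\,\CC(f\ge t)\dd t$. Hence, for large $L$, the functional $N$ is additive on the decomposition $Lu_\epsilon=\Phi(u_\epsilon)+(Lu_\epsilon-\Phi(u_\epsilon))$. This forces
\begin{equation}\label{E:norming}
\int\Phi(u_\epsilon)\dd\mu_\epsilon=N(\Phi(u_\epsilon)).
\end{equation}
The measures $\mu_\epsilon$ are locally uniformly bounded. Let $\mu$ be a vague limit along a sequence $\epsilon\downarrow0$. Then $\int f\dd\mu\le N(f)$ for all $f$, with equality when $f=\Phi(u)$. Varying $\Phi$ gives (a).

Now let $\Phi$ vanish near $0$, so that $v:=\Phi(u)\in C_c^\infty(D)$. By translation invariance, $a\mapsto\int v(x+a)\dd\mu(x)$ is maximal at $a=0$. So $\int\Delta v\dd\mu\le0$, that is,
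\[
\int_D\Phi''(u)|\nabla u|^2\dd\mu\le\lambda(D)\int\Phi'(u)\,u\dd\mu .
\]
Letting $0\le\Phi''\uparrow1$ on $(0,\infty)$ yields (b).

Finally, $\{u_\epsilon\ge t\}=\{u\ge t\}+\epsilon\overline B$. By \eqref{E:norming}, \eqref{E:BM} and (a),
\[
\int\bigl(\Phi(u_\epsilon)-v\bigr)\dd\mu_\epsilon\ge N(\Phi(u_\epsilon))-N(v)\ge\epsilon\int_0^\infty\Phi'(t)\,k\,r(t)^{k-1}\dd t .
\]
The integrand on the left is supported in a fixed compact set and is at most $\epsilon|\nabla v|+O(\epsilon^2)$. Dividing by $\epsilon$ and passing to the limit gives (c) for $y=\Phi'$. This is an inequality between two measures on $(0,\infty)$, so it extends to all Borel $y\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-FK}]
Fix $R>\CC(\overline D)^{1/k}$. On $[0,R)$ let $\phi(s):=s^{1-k/2}J_{k/2-1}(j_ks/R)$ and $Y:=-\phi'/\phi$. The product formula for Bessel functions shows that $Y$ is non-negative and increasing. Bessel's equation gives
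\begin{equation}\label{E:ric}
kr^{k-1}Y(r)-\int_0^rY(s)^2\dd(s^k)=\frac{j_k^2}{R^2}\,r^k .
\end{equation}
Under $\mu$ restricted to $\{u>t\}$, the variable $r(u)^k$ is stochastically dominated by Lebesgue measure on $[0,r(t)^k]$. Therefore
\[
\int u^2\,Y(r(u))^2\dd\mu\le\int_0^\infty2t\int_0^{r(t)}Y(s)^2\dd(s^k)\dd t .
\]
Integrate the inequality $|\nabla u|^2\ge2uY(r(u))|\nabla u|-u^2Y(r(u))^2$ over $D$ with respect to $\mu$. By (c) and \eqref{E:ric},
\[
\int_D|\nabla u|^2\dd\mu\ge\frac{j_k^2}{R^2}\int_0^\infty2t\,r(t)^k\dd t=\frac{j_k^2}{R^2}\int u^2\dd\mu .
\]
The last integral is positive by (a), because balls have positive capacity by \eqref{E:BM}. Now use (b) and let $R\downarrow\CC(\overline D)^{1/k}$.
\end{proof}

\subsection{The anisotropic $p$-capacity}
In this subsection $\rho$ is smooth away from the origin with $D^2(\rho^2)>0$. Fix $1<p<2$ and set $k:=d-p$. For compact $A$ define
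\[
\Capp(A):=\inf\Bigl\{\int\rho(\nabla\varphi)^p\colon\varphi\in C_c^\infty(\R^d),\ \varphi\ge1\text{ on }A\Bigr\}.
\]
This set function is monotone, translation invariant, homogeneous of degree $k$, and continuous along decreasing sequences of compact sets. Taking maxima and minima of test functions gives \eqref{E:sub}.

\begin{proposition}\label{prop-BM}
The function $\Capp/\Capp(\overline B)$ is a $k$-dimensional capacity.
\end{proposition}

We use the following facts from \cite[Section~3]{XY}. Let $A$ be the closure of a bounded smooth open set. There is a continuous function $h$ that equals $1$ on $A$, is $C^1$ outside $A$, and solves $\operatorname{div}(\rho(\nabla h)^{p-1}\nabla\rho(\nabla h))=0$ there. It is smooth wherever $\nabla h\ne0$, and
\begin{equation}\label{E:asym}
h(x)=(c_*+o(1))\bigl(\Capp(A)^{1/k}/\rho^\circ(x)\bigr)^{k/(p-1)},\qquad|x|\to\infty .
\end{equation}
Here $\rho^\circ$ is the dual norm, and $c_*>0$ does not depend on $A$. The equation obeys the comparison principle. Using $(\rho^\circ)^{-k/(p-1)}$ as a barrier on annuli, one obtains the strong maximum principle and Hopf's lemma in the usual way.

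\begin{proof}[Proof of Proposition~\ref{prop-BM}]
Let $A_0$ and $A_1$ be closures of bounded smooth open sets, let $A_2=t\overline B$, and assume $A_1+A_2\subset A_0$. Put $c_i:=\Capp(A_i)^{1/k}$. By outer approximation, it suffices to show $c_0\ge c_1+c_2$. Filling in holes changes neither the capacities nor the inclusion, so we may assume that the complements are connected.

Let $h_i$ be the potential of $A_i$ and put $\ell_i:=-\frac{p-1}k\log h_i$. Then $\ell_i$ vanishes on $A_i$ and is positive outside. Wherever $\nabla\ell_i\ne0$,
\begin{equation}\label{E:ell}
\tr\bigl(\mathsf A(\nabla\ell_i)D^2\ell_i\bigr)=k\,\rho(\nabla\ell_i)^2,\qquad\mathsf A:=\rho\,D^2\rho+(p-1)\nabla\rho\otimes\nabla\rho .
\end{equation}
The matrix $\mathsf A$ is positive definite and homogeneous of degree zero. By Hopf's lemma and comparison, there is $c>0$ such that $h_2(Lx)\le(1-c(L-1))h_2(x)$ outside $A_2$ for $L>1$ close to $1$. Hence $\nabla\ell_2\ne0$ outside $A_2$.

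Fix $\epsilon>0$. We claim that
\[
\Psi(x,y):=\ell_0(x+y)-(1+\epsilon)\max\{\ell_1(x),\ell_2(y)\}\le0 .
\]
Suppose not. By \eqref{E:asym}, $\Psi\to-\infty$ at infinity. Among the maximizers choose $(x,y)$ with $|x|$ largest, and let $z:=x+y$. Then $z\notin A_0$.

If $\ell_2(y)<\ell_1(x)$, varying $y$ shows that $\ell_0$ has a local maximum at $z$, so it is constant near $z$. Then $\ell_1$ has a local minimum at $x$, so it is constant near $x$. This contradicts the choice of $x$. If $\ell_1(x)<\ell_2(y)$, varying $x$ gives $\nabla\ell_0(z)=0$, while varying $y$ gives $\nabla\ell_0(z)=(1+\epsilon)\nabla\ell_2(y)\ne0$. Hence $\ell_1(x)=\ell_2(y)$. This common value is positive because $z\notin A_0$.

The first case also shows that $\ell_0(x+y')<\ell_0(z)$ whenever $\ell_2(y')<\ell_2(y)$. By Hopf's lemma, $\pi:=\nabla\ell_0(z)/(1+\epsilon)$ is non-zero. The first-order conditions give $\theta\in(0,1)$ with
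\[
\pi=\theta\,\nabla\ell_1(x)=(1-\theta)\,\nabla\ell_2(y).
\]
In particular, all three functions are smooth near the relevant points.

Given $e\in\R^d$, the implicit function theorem provides $b(s)=O(s^2)$ such that
\[
\ell_1\bigl(x+s\theta e+b(s)\pi\bigr)=\ell_2\bigl(y+s(1-\theta)e-b(s)\pi\bigr).
\]
Write the common value as $\theta\ell_1+(1-\theta)\ell_2$. The terms involving $b$ then cancel to order $s^2$, and maximality yields
\[
D^2\ell_0(z)\le(1+\epsilon)\bigl(\theta^3D^2\ell_1(x)+(1-\theta)^3D^2\ell_2(y)\bigr).
\]
Take the trace against $\mathsf A(\pi)$ and use \eqref{E:ell}. We get $(1+\epsilon)^2k\rho(\pi)^2\le(1+\epsilon)k\rho(\pi)^2$, which is false. This proves the claim.

Now let $\epsilon\downarrow0$, take $x=c_1\xi$ and $y=c_2\xi$, and let $|\xi|\to\infty$. By \eqref{E:asym} we obtain $c_1+c_2\le c_0$.
\end{proof}

\subsection{From capacity to perimeter}

\begin{proof}[Proof of Theorem~\ref{thm1}]
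By uniform approximation of the norm, we may assume that $\rho$ is as in the previous subsection. Let $D$ be a bounded smooth domain with $\overline D\subset U$. Propositions~\ref{prop-FK} and~\ref{prop-BM} give
\begin{equation}\label{E:p}
\lambda(D)\ge j_{d-p}^2\bigl(\Capp(\overline B)/\Capp(\overline D)\bigr)^{2/(d-p)} .
\end{equation}
Recall that intersecting with a convex set does not increase $\CP$. Mollifying the indicator of $U\cap B_R$, with $R$ large, gives a test function $\varphi$ for $\overline D$ with $\int\rho(\nabla\varphi)\le\CP(U)$. So $\limsup_{p\downarrow1}\Capp(\overline D)\le\CP(U)$.

Next let $\varphi\ge0$ be a test function for $\overline B$, and put $m:=np/(d-p)$. The coarea formula and the H\"older and Sobolev inequalities give
\[
\CP(B)\le\int\rho(\nabla\varphi^m)\le m\|\rho(\nabla\varphi)\|_p\,\|\varphi\|_{dp/(d-p)}^{m-1}\le mC^{m-1}\|\rho(\nabla\varphi)\|_p^m ,
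\]
with $C$ bounded as $p\downarrow1$. So $\liminf_{p\downarrow1}\Capp(\overline B)\ge\CP(B)$. Letting $p\downarrow1$ in \eqref{E:p}, and then $D\uparrow U$, proves \eqref{E:main}.

For sharpness take $\rho(x)=|x_1|+\epsilon|x|$ and $U=(0,L)\times B'$, where $B'$ is the unit ball of $\R^n$. Then $\lambda(U)=j_n^2+\pi^2/L^2$, and $\CP(U)/\CP(B)\to1$ as $\epsilon\downarrow0$. Now let $L\to\infty$. Finally, \eqref{E:e} follows from \eqref{E:jj} and $(n/d)^n>1/\mathrm e$.
\end{proof}

\section{Roundness in high dimensions}\label{sec4}

In this section $\rho$ is lattice symmetric, $d$ exceeds a large absolute constant, and $c,C$ denote positive absolute constants. We write $\Lambda:=\lambda(B)=j_d^2$ and recall from~\cite{Wa} that
\begin{equation}\label{E:bessel}
\tfrac14(d-2)^2\le\Lambda\le\tfrac14d^2+Cd^{4/3}.
\end{equation}
The uniform probability measure on the unit sphere is $\sigma$. We use $\gamma$ for both the standard Gaussian measure and its density.

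\subsection{Reduction to solid sets}

\begin{lemma}\label{lem-vol}
If $|E|<\infty$ and $\CP(E)\le\CP(B)$, then
\[
|E|/|B|\le C\sqrt{\log d}\;\CP(E)/\CP(B).
\]
\end{lemma}

\begin{proof}
Let $a:=\rho(1,\dots,1)$. Convexity and symmetry give $\frac ad|x|_1\le\rho(x)\le a|x|_\infty$. The Wulff inequality for $\ell^1$ then gives $\CP(E)\ge2a|E|^{n/d}$. On the other hand,
\[
\CP(B)\le ad\,|B|\int|\theta|_\infty\dd\sigma\le Ca\,|B|\sqrt{d\log d}.
\]
The claim follows from $|B|^{1/d}\le C/\sqrt d$ and $(\log d)^{1/n}\le C$.
\end{proof}

\begin{lemma}\label{lem-solid}
The infimum of $\CJ$ over $\CU$ is attained at a solid set. Every optimal drum agrees, up to a translation and a null set, with a solid optimal drum of the same eigenvalue.
\end{lemma}

\begin{proof}
Steiner symmetrization in a coordinate direction does not increase $\lambda$. It does not increase $\CP$ either, since $\rho$ is invariant under the corresponding reflection. Symmetrizing in all $d$ directions produces a solid set. It follows also that the eigenfunction of a solid set is a non-increasing function of each $|x_i|$.

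If $U$ is solid, its slice $U_t$ at $x_1=t$ has measure at most $|U|/(2|t|)$. The Faber--Krahn inequality in $\R^n$ gives
\begin{equation}\label{E:slice}
\lambda(U_t)\ge j_n^2\bigl(2|t|\,|B'|/|U|\bigr)^{2/n},
\end{equation}
where $B'$ is the unit ball of $\R^n$. The same holds in the other coordinates.

Take a minimizing sequence of solid sets with eigenvalue $\Lambda$. Their perimeters and volumes are bounded. By \eqref{E:slice} the eigenfunctions are tight, so a subsequence converges in $L^2$ to some $u\in H^1$. Along a further subsequence the sets converge locally in measure, and the limit is equivalent to an open solid set $U$. The function $u$ vanishes almost everywhere outside $U$. Since $t\overline U\subset U$ for $t<1$, we get $u\in H^1_0(U)$. Lower semicontinuity shows that $U$ is optimal.

Now let $U$ be any optimal drum and $u$ its eigenfunction. Then $u$ and its Steiner symmetrization $u^*$ in $x_1$ have the same Dirichlet energy. The equality case is handled as follows (compare~\cite{CF}). Write $x=(x_1,x')$. By analyticity, the critical points of $u(\cdot,x')$ in $\{u>0\}$ form a null set for almost every $x'$. So one-dimensional equality gives $u(x)=u^*(x_1-b(x'),x')$. Here $b(x')$ is the barycenter of $u(\cdot,x')^2$, a locally Sobolev function on the projection of $U$. Since $u^*$ is even in $x_1$,
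\[
\int|\nabla u|^2=\int|\nabla u^*|^2+\int|\nabla b|^2(\partial_1u^*)^2 .
\]
The projection is connected, so $b$ is constant. Thus $U$ is a translate of its symmetrization, up to a null set. Repeat this in the other directions.
\end{proof}

It therefore suffices to prove the following statement.

\begin{proposition}\label{prop-main}
Let $U\in\CU$ be solid with $\lambda(U)=\Lambda$ and $\CP(U)\le\CP(B)$. Put
\[
s:=12\,\frac{\log\log d}{\log d}.
\]
Then $\CP(U)\ge(1-Cs)\CP(B)$ and $|U\triangle B|\le Cs\sqrt{\log d}\,|B|$.
\end{proposition}

We fix such a set $U$, and this value of $s$, for the rest of the section.

\subsection{Tools from Gauss space}
Let $g$ be a probability density with finite second moment and $\sqrt g\in H^1(\R^d)$. Put $\zeta:=-\nabla g/g$. The logarithmic Sobolev deficit of $g$ is
\begin{align*}
\delta(g)&:=\frac12\int|\zeta-x|^2g-\int g\log\frac g\gamma\\
&\phantom{:}=\frac12\int|\zeta|^2g-\int g\log g-\frac d2\log(2\pi\mathrm e^2).
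\end{align*}
Let $T$ be the Brenier map from $g$ to $\gamma$. It is the gradient of a convex function, and we write $DT$ for its almost everywhere derivative. With $\psi(t):=t-1-\log t$, the argument of~\cite{CE} gives
\begin{equation}\label{E:CE}
\delta(g)\ge\frac12\int|\zeta-T|^2g+\int\tr\psi(DT)\,g .
\end{equation}
To see this, insert $g=\gamma(T)\det DT$ into the entropy, and use $\int|T|^2g=d$ and $\int\zeta\cdot T\,g\ge\int(\tr DT)\,g$. We will combine \eqref{E:CE} with the elementary bound
\begin{equation}\label{E:psi}
(1-t)_+^2+(1-1/t)_+^2\le2\psi(t),\qquad t>0.
\end{equation}

The stability theorem of~\cite{DEFFL} states that $v:=\sqrt{g/\gamma}$ satisfies
\[
\inf_{a\in\R^d,\,b\in\R}\|v-b\,\mathrm e^{a\cdot x}\|_{L^2(\gamma)}^2\le C\delta(g),
\]
with $C$ independent of $d$. The variance of $b\,\mathrm e^{a\cdot x}$ is at most twice the squared norm of its odd part. So for even $g$ we get $\Var_\gamma(v)\le C\delta(g)$, and hence
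\begin{equation}\label{E:stab}
\|\sqrt g-\sqrt\gamma\|_2^2\le C\delta(g)\qquad\text{if $g$ is even.}
\end{equation}

The next lemma says that, after a slight smoothing, a lattice symmetric norm has a nearly constant Laplacian, to which no single direction contributes much. Let $(Q_t)$ be the Ornstein--Uhlenbeck semigroup, and set
\[
w:=\int\rho\dd\gamma,\qquad M:=w^{-1}D^2Q_s\rho\ge0 .
\]
For matrices, $|\cdot|$ denotes the Hilbert--Schmidt norm.

\begin{lemma}\label{lem-smooth}
We have
\[
\int|M|^2\dd\gamma\le s^3,\qquad\int(\tr M-\mathrm e^{-2s})^2\dd\gamma\le s^3,\qquad\Var_\gamma(\rho)\le Csw^2 .
\]
\end{lemma}

\begin{proof}
All norms of functions here are taken with respect to $\gamma$. Since $\rho(x)\ge|x\cdot y|$ for all $y\in\overline W$, we have $|\nabla\rho|\le2w$. By symmetry, $d\|\partial_1\rho\|_2^2\le4w^2$. Also, $|\partial_1\rho|$ is non-decreasing in $|x_1|$, and $\int|x_1\partial_1\rho|\dd\gamma=w/d$ by Euler's identity. Chebyshev's correlation inequality then gives $d\|\partial_1\rho\|_1^2\le4w^2/d$.

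Let $\rho=\sum_m\rho_m$ be the Hermite expansion. Hypercontractivity, followed by interpolation between $L^1$ and $L^2$, gives
\[
\Sigma:=\sum_{m\ge1}m\,\mathrm e^{-(m-1)s}\|\rho_m\|_2^2=d\,\|Q_{s/2}\partial_1\rho\|_2^2\le d\,\|\partial_1\rho\|_{1+\mathrm e^{-s}}^2\le4w^2d^{-\tanh(s/2)}.
\]
Since $d^{-s/3}=(\log d)^{-4}$, this yields $\Sigma\le s^4w^2$.

Euler's identity also implies $\Delta\rho_{m+2}=(1-m)\rho_m$. Hence
\[
\Delta Q_s\rho=\sum_{m\ge0}(1-m)\,\mathrm e^{-(m+2)s}\rho_m ,
\]
and the term with $m=0$ is $\mathrm e^{-2s}w$. So each of the first two integrals in the statement is at most
\[
w^{-2}\sum_mm(m-1)\,\mathrm e^{-2ms}\|\rho_m\|_2^2\le\frac{\Sigma}{sw^2}\le s^3 .
\]
Finally, splitting the expansion at $m=1/s$ gives $\Var_\gamma(\rho)\le\mathrm e\,\Sigma+s\|\nabla\rho\|_2^2$.
\end{proof}

\subsection{Confinement to a ball}

\begin{proposition}\label{prop-conf}
With $\tau:=d^{-8/15}$, we have $\lambda(U\cap B_{1+\tau})\le\Lambda+d^{15/16}$.
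\end{proposition}

We first confine the drum to a cube. Let $\ell:=d^{-1/2}\log d$ and $U':=U\cap(-5\ell,5\ell)^d$.

\begin{lemma}
We have $\Lambda\le\lambda(U')\le\Lambda+1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-vol} and $|B'|\ge c\sqrt d\,|B|$, we have $2\ell|B'|/|U|\ge c\sqrt{\log d}$. So \eqref{E:slice}, \eqref{E:jj} and \eqref{E:bessel} give $\lambda(U_t)\ge\Lambda+d$ for $|t|\ge\ell$.

Let $u$ be the eigenfunction of $U$, and apply \eqref{E:IMS} with the Agmon weight
\[
\chi:=\min\bigl\{\mathrm e^{\sqrt d\,(|x_1|-\ell)_+/2},\ d^{3/2}\bigr\}-1 .
\]
This gives $d\int\chi^2u^2\le\frac d4\int(\chi+1)^2u^2$, whence $\int\chi^2u^2\le1$. So $u^2$ has mass at most $2d^{-3}$ in $\{|x_1|\ge4\ell\}$. The same holds for each coordinate, so the mass in $\{|x|_\infty\ge4\ell\}$ is at most $2d^{-2}$. Now apply \eqref{E:IMS} with a cutoff that decreases linearly from $1$ to $0$ as $|x|_\infty$ goes from $4\ell$ to $5\ell$.
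\end{proof}

Let $u'$ be the eigenfunction of the solid set $U'$, and let $X$ be a random vector with density $(u')^2$. Put $\eta:=d^{-2/3}\log^2d$.

\begin{lemma}\label{lem-moment}
We have $\mathbb E|X|^2\le1+C\eta$.
\end{lemma}

\begin{proof}
Let $g$ be the density of $aX$, where $a^2:=4\lambda(U')/d$. Then $\int|\zeta|^2g=d$, and $g$ is supported in $[-L,L]^d$ with $L:=6\log d$. We have $-\int g\log g\le\log(a^d|U|)$ and $|B|\le(2\pi\mathrm e/d)^{d/2}$. By \eqref{E:bessel} and Lemma~\ref{lem-vol},
\[
\delta(g)\le\frac d2\log\frac{a^2}d+\log\frac{|U|}{|B|}\le Cd^{1/3}.
\]

By uniqueness, the Brenier map $T$ commutes with sign changes of the coordinates. So $T_i$ is odd and non-decreasing in $x_i$. On almost every line in direction $i$, for $x_i>0$ in the support of $g$,
\[
(x_i-T_i)_+\le\int_0^{x_i}(1-\partial_iT_i)_+ .
\]
Since $g$ is non-increasing in $|x_i|$, the Cauchy--Schwarz inequality gives
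\[
\int(|x_i|-|T_i|)_+^2\,g\le L^2\int(1-\partial_iT_i)_+^2\,g .
\]
Apply the same pointwise bound to $S:=T^{-1}$, and use the Gaussian Poincar\'e inequality for odd functions of one variable. This gives
\[
\int(|T_i|-|x_i|)_+^2\,g=\int(|y_i|-|S_i|)_+^2\dd\gamma\le\int(1-\partial_iS_i)_+^2\dd\gamma .
\]
The sum of a convex function over the diagonal entries of a symmetric matrix is at most its sum over the eigenvalues. Also $DS\circ T=(DT)^{-1}$ almost everywhere. Summing over $i$ and using \eqref{E:psi} and \eqref{E:CE}, we get $\int|x-T|^2g\le2L^2\delta(g)$.

By \eqref{E:CE} again, $\int|\zeta-T|^2g\le2\delta(g)$. Since $\int x\cdot\zeta\,g=d=\int|\zeta|^2g$, we conclude that
\[
\int|x|^2g-d=\int|x-\zeta|^2g\le CL^2\delta(g)\le Cd\eta .
\]
Divide by $a^2\ge(d-2)^2/d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-conf}]
Let $b:=1-4d^{-2/3}$. Then $\lambda(B_b)\ge\lambda(U')+d^{4/3}$. Applying \eqref{E:IMS} to $u'$ with $\chi=(b-|x|)_+$ gives $\mathbb E(b-|X|)_+^2\le d^{-4/3}$. Hence $\mathbb E(1-|X|)_+\le5d^{-2/3}$.

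Together with Lemma~\ref{lem-moment}, this yields $\mathbb E(|X|-1)_+\le C\eta$. Thus $\mathbb P(|X|>1+\tau/2)\le C\eta/\tau\le\frac12$. Apply \eqref{E:IMS} with a radial cutoff that decreases linearly from $1$ to $0$ between the radii $1+\tau/2$ and $1+\tau$. We obtain
\[
\lambda(U'\cap B_{1+\tau})\le\lambda(U')+C\eta\tau^{-3}\le\Lambda+Cd^{14/15}\log^2d .\qedhere
\]
\end{proof}

\subsection{Integrating out the radius}
Set
\[
V:=(U\cap B_{1+\tau})\cup B_{r_0},\qquad r_0:=d^{-1/n}.
\]
This set is star-shaped, and its radial function $r(\theta)$ takes values in $[1-\tau,1+\tau]$. Moreover,
\begin{equation}\label{E:PV}
\CP(V)\le\CP(U)+\CP(B)/d .
\end{equation}
Writing $\theta=x/|x|$, we encode $V$ in the function
\[
f(x):=\gamma\bigl(x/r(\theta)\bigr).
\]
Whenever a superlevel set of $\gamma$ is $tB$, the corresponding superlevel set of $f$ is $tV$. In particular,
\begin{equation}\label{E:f}
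\int f=\frac{|V|}{|B|}\le C\sqrt{\log d},\qquad\int(\gamma-f)_+=\frac{|B\setminus V|}{|B|}.
\end{equation}

\begin{proposition}\label{prop-ent}
There is an even Lipschitz function $G\ge0$ on the sphere such that $F(x):=G(\theta)^2\gamma(x)$ is a probability density and
\[
\delta(F)+\int F\log\frac Ff\le Cd^{-1/16}.
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop-conf}, there is an even $v\in C_c^\infty(V\setminus\{0\})$ with Rayleigh quotient at most $\Lambda+2d^{15/16}$. In polar coordinates $x=t\theta$, define the functions of $\theta$
\[
G^2:=\int_0^\infty v^2t^{d-3}\dd t,\qquad E:=\int_0^\infty(\partial_tv)^2t^{n}\dd t,\qquad K:=\int_0^\infty v^2t^{n}\dd t .
\]
Normalize $v$ so that $\int G^2\dd\sigma=1$. On each ray we have
\[
\Lambda K\le r^2E,\qquad\tfrac14(d-2)^2G^2\le E,\qquad K\le r^2G^2 .
\]
The first inequality is the eigenvalue bound in $B_r$, and the second is Hardy's inequality. It follows that
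\[
\Lambda K-E\le
\begin{cases}
\Lambda(r^2-1)G^2,&r\ge1,\\[2pt]
\frac14(d-2)^2(r^2-1)G^2,&r\le1.
\end{cases}
\]
By \eqref{E:bessel} and $|r-1|\le\tau$, both bounds have the form
\[
\Bigl(\tfrac14d(d-2)(1-r^{-2})+O(d^{4/3}\tau+d^2\tau^2)\Bigr)G^2,
\]
and the error term is $O(d^{14/15})$.

By the Cauchy--Schwarz inequality, $|\nabla_\theta G|^2\le\int_0^\infty|\nabla_\theta v|^2t^{d-3}\dd t$. The bound on the Rayleigh quotient therefore gives
\[
\frac2{d-2}\int|\nabla_\theta G|^2\dd\sigma\le\frac d2\int(1-r^{-2})G^2\dd\sigma+Cd^{-1/16}.
\]
Since $\int|x|^{-2}\dd\gamma=1/(d-2)$, the left-hand side equals $\delta(F)+\int F\log(F/\gamma)$. Since $\int|x|^2\dd\gamma=d$, the first term on the right equals $\int F\log(f/\gamma)$.
\end{proof}

\subsection{Calibrating the perimeter}
From now on $T$ is the Brenier map from $F$ to $\gamma$. The support of $F$ is a symmetric cone with non-empty interior, so the convex potential of $T$ is finite on all of $\R^d$. Define
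\[
H:=\tr\bigl(M(T)\,DT\bigr)\ge0,\qquad\tilde H:=\max\bigl\{\min\{H,1\},\,s^2\bigr\}.
\]

\begin{lemma}\label{lem-cal}
For $0<R\le\infty$ let $f_R(x):=\gamma\bigl(x/\min\{r(\theta),R\}\bigr)$. Then
\begin{equation}\label{E:cal}
\int f_R\,H\le\frac{\CP(V\cap B_R)}{\CP(B)}.
\end{equation}
Moreover,
\begin{equation}\label{E:logH}
\int F\log(1/\tilde H)\le5s+\tfrac12\delta(F).
\end{equation}
\end{lemma}

\begin{proof}
Let $T_\epsilon$ be a mollification of $T$. The smooth field $(\nabla Q_s\rho)\circ T_\epsilon$ takes values in $\overline W$, so its flux out of a bounded set $E$ is at most $\CP(E)$. Its divergence is the trace of a product of two non-negative matrices. It is thus non-negative, and it converges almost everywhere to $wH$. Fatou's lemma gives $\int_EH\le\CP(E)/w$.

Apply this to the superlevel sets of $f_R$, which are dilates of $V\cap B_R$. Then \eqref{E:cal} follows, because by the coarea formula
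\[
\int_0^\infty\CP(\{\gamma>t\})\dd t=\int\rho(\nabla\gamma)=w .
\]

Next, since $M\ge0$, we have $(1-H)_+\le2s+Z$, where
\[
Z:=|\tr M(T)-\mathrm e^{-2s}|+|M(T)|\,|(I-DT)_+| .
\]
Lemma~\ref{lem-smooth}, \eqref{E:CE} and \eqref{E:psi} give $\int ZF\le s^{3/2}\bigl(1+\sqrt{2\delta(F)}\bigr)$. Where $H\ge\frac12$ we have $\log(1/\tilde H)\le4s+2Z$. Where $H<\frac12$ we have $Z\ge\frac14$ and $\log(1/\tilde H)\le2\log(1/s)$. In both cases
\[
\log(1/\tilde H)\le4s+8\log(1/s)\,Z .
\]
Integrating against $F$ proves \eqref{E:logH}, as $s$ is small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-main} (the perimeter)]
Add \eqref{E:logH} to the inequality of Proposition~\ref{prop-ent}, and use $a\log(a/b)\ge a-b+(\sqrt a-\sqrt b)^2$. This gives
\begin{equation}\label{E:key}
1-\int f\tilde H+\frac12\delta(F)+\Bigl\|\sqrt F-\sqrt{f\tilde H}\Bigr\|_2^2\le6s .
\end{equation}
On the other hand, $\tilde H\le H+s^2$. So \eqref{E:cal}, \eqref{E:PV} and \eqref{E:f} give
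\begin{equation}\label{E:mass}
\int f\tilde H\le\frac{\CP(U)}{\CP(B)}+Cs .
\end{equation}
The two displays show that $\CP(U)\ge(1-Cs)\CP(B)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-main} (the shape)]
Since $\CP(U)\le\CP(B)$, \eqref{E:mass} shows that the last two terms on the left of \eqref{E:key} are at most $Cs$. By \eqref{E:stab}, $\|\sqrt F-\sqrt\gamma\|_2^2\le Cs$. By \eqref{E:logH}, $\int(1-\tilde H)^2F\le Cs$. The triangle inequality now yields
\begin{equation}\label{E:hell}
\Bigl\|\sqrt\gamma-\sqrt{f\tilde H}\Bigr\|_2^2\le Cs,\qquad\int(1-\tilde H)^2\dd\gamma\le Cs .
\end{equation}
As $\tilde H\le1$, we get $\int(\gamma-f)_+\le\int|\gamma-f\tilde H|\le C\sqrt s$. By \eqref{E:f} and $|B_{r_0}|\le|B|/d$,
\begin{equation}\label{E:in}
|B\setminus U|\le C\sqrt s\,|B| .
\end{equation}

It remains to bound $|U|$. Choose $R\in[1+2/d,1+3/d]$ such that
\begin{equation}\label{E:cut}
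\CP(U\cap B_R)+\CP(U\setminus B_R)=\CP(U)+2\int_{U\cap\partial B_R}\rho(x/R)\dd\mathcal H^n .
\end{equation}
Almost every $R$ has this property. Since $f_R/\gamma\le\mathrm e^{3|x|^2/d}$, this ratio is bounded in $L^2(\gamma)$ by an absolute constant. Hence, by \eqref{E:mass} and \eqref{E:hell},
\begin{equation}\label{E:mid}
\frac{|U\cap B_R|}{|B|}\le\int f_R\le\int f\tilde H+\int f_R(1-\tilde H)\le1+C\sqrt s .
\end{equation}

For the part outside $B_R$, consider the cone $\Gamma:=\{x\ne0\colon r(\theta)\ge R\}$. At points of $\Gamma$ with $|x|^2\ge d/2$ we have $f>2\gamma$. There, either $\tilde H<\frac34$ or $f\tilde H>\frac32\gamma$. These points carry at least half of the Gaussian mass of $\Gamma$, so \eqref{E:hell} gives $\gamma(\Gamma)\le Cs$. Using \eqref{E:hell} once more, and the variance bound of Lemma~\ref{lem-smooth}, we get
\[
\int_\Gamma f\tilde H\le Cs,\qquad\int_\Gamma\rho\dd\gamma\le Csw .
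\]
By the second bound and $R^n\le\mathrm e^3$, the last integral in \eqref{E:cut} is at most $Cs\,\CP(B)$. Since $f_R=f$ off $\Gamma$, the first bound together with \eqref{E:cal} and \eqref{E:key} gives
\[
\frac{\CP(U\cap B_R)}{\CP(B)}+\frac1d\ge\frac{\CP(V\cap B_R)}{\CP(B)}\ge\int_{\R^d\setminus\Gamma}f\tilde H-s^2\int f\ge1-Cs .
\]
So \eqref{E:cut} yields $\CP(U\setminus B_R)\le Cs\,\CP(B)$. By Lemma~\ref{lem-vol},
\[
|U\setminus B_R|\le Cs\sqrt{\log d}\;|B| .
\]
Combine this with \eqref{E:in}, \eqref{E:mid} and $|U\triangle B|=|U|-|B|+2|B\setminus U|$, noting that $\sqrt s\le s\sqrt{\log d}$.
\end{proof}

Theorem~\ref{thm2} follows from Lemma~\ref{lem-solid} and Proposition~\ref{prop-main}.

\section{Polyhedral Wulff shapes}\label{sec5}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Choose a unit vector $e$ that exposes a $(d-2)$-dimensional face of $\overline W$, and let
\[
W_t:=\{x\in W\colon x\cdot e<\rho(e)-t\}.
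\]
As $t\downarrow0$, the new facet has area $a(t)=(a_0+o(1))t$ for some $a_0>0$. Hence $|W\setminus W_t|=(a_0/2+o(1))t^2$. The support function of $W_t$ equals $\rho$ at the old facet normals, and equals $\rho(e)-t$ at $e$. So $\CP(W_t)=d|W_t|+t\,a(t)$, and
\[
\CP(W_t)=\CP(W)-\Bigl(\frac{d-2}2\,a_0+o(1)\Bigr)t^2 .
\]

The set $W$ lies in a wedge of half-opening $\vartheta<\pi/2$ whose edge contains the chosen face. Let $(\varrho,\alpha)$ be polar coordinates about this edge, with $|\alpha|<\vartheta$ on the wedge. Fix $1<\beta<\beta'<\min\{2,\pi/(2\vartheta)\}$. The function $h:=\varrho^\beta\cos(\beta'\alpha)$ is non-negative on $W$, and $-\Delta h$ is bounded below there by a positive constant. The eigenfunction $u$ of $W$ is bounded, so the maximum principle gives $u=O(\varrho^\beta)$.

Apply \eqref{E:IMS} with a cutoff of slope $1/t$ that equals $1$ on $W_{2t}$ and vanishes on $W\setminus W_t$. The set $W\setminus W_{2t}$ has volume $O(t^2)$, and $\varrho=O(t)$ on it. Thus
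\[
\lambda(W_t)\le\lambda(W)+O(t^{2\beta})=\lambda(W)+o(t^2).
\]
Since $d\ge3$, we conclude that $\CJ(W_t)<\CJ(W)$ for small $t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ak} M.~Akman, Brunn--Minkowski inequality for $p$-capacity of compact sets, arXiv:2610.28421 (2026).

\bibitem{AGHLV} M.~Akman, J.~Gong, J.~Hineman, J.~Lewis and A.~Vogel, The Brunn--Minkowski inequality and a Minkowski problem for nonlinear capacity, \emph{Mem. Amer. Math. Soc.} 275 (2022).

\bibitem{BFK} M.~Belloni, V.~Ferone and B.~Kawohl, Isoperimetric inequalities, Wulff shape and related questions for strongly nonlinear elliptic operators, \emph{Z. Angew. Math. Phys.} 54 (2003).

\bibitem{BY} N.~Berestycki and A.~Yadin, Condensation of a self-attracting random walk, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019).

\bibitem{BP} M.~Biskup and E.~B.~Procaccia, Shapes of drums with lowest base frequency under non-isotropic perimeter constraints, arXiv:1603.03871 (2016).

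\bibitem{BP2} M.~Biskup and E.~B.~Procaccia, Eigenvalue versus perimeter in a shape theorem for self-interacting random walks, \emph{Ann. Appl. Probab.} 28 (2018).

\bibitem{Bo} C.~Borell, Capacitary inequalities of the Brunn--Minkowski type, \emph{Math. Ann.} 263 (1983).

\bibitem{BBH} D.~Bucur, G.~Buttazzo and A.~Henrot, Minimization of $\lambda_2(\Omega)$ with a perimeter constraint, \emph{Indiana Univ. Math. J.} 58 (2009).

\bibitem{Ch} G.~Choquet, Theory of capacities, \emph{Ann. Inst. Fourier} 5 (1954).

\bibitem{CF} A.~Cianchi and N.~Fusco, Steiner symmetric extremals in P\'olya--Szeg\H o type inequalities, \emph{Adv. Math.} 203 (2006).

\bibitem{CS} A.~Colesanti and P.~Salani, The Brunn--Minkowski inequality for $p$-capacity of convex bodies, \emph{Math. Ann.} 327 (2003).

\bibitem{CE} D.~Cordero-Erausquin, Some applications of mass transport to Gaussian-type inequalities, \emph{Arch. Ration. Mech. Anal.} 161 (2002).

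\bibitem{DMSV} G.~De Philippis, A.~R.~M\'esz\'aros, F.~Santambrogio and B.~Velichkov, BV estimates in optimal transportation and applications, \emph{Arch. Ration. Mech. Anal.} 219 (2016).

\bibitem{DV} G.~De Philippis and B.~Velichkov, Existence and regularity of minimizers for some spectral functionals with perimeter constraint, \emph{Appl. Math. Optim.} 69 (2014).

\bibitem{DEFFL} J.~Dolbeault, M.~J.~Esteban, A.~Figalli, R.~L.~Frank and M.~Loss, Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence, \emph{Camb. J. Math.} 13 (2025).

\bibitem{FMP} A.~Figalli, F.~Maggi and A.~Pratelli, A mass transportation approach to quantitative isoperimetric inequalities, \emph{Invent. Math.} 182 (2010).

\bibitem{LP} J.~Lamboley and R.~Prunier, Regularity in shape optimization under convexity constraint, arXiv:2204.09317 (2022).

\bibitem{Ta} M.~Talagrand, On Russo's approximate zero-one law, \emph{Ann. Probab.} 22 (1994).

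\bibitem{Ti} K.~Tikhomirov, Superconcentration, and randomized Dvoretzky's theorem for spaces with 1-unconditional bases, \emph{J. Funct. Anal.} 274 (2018).

\bibitem{Wa} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{XY} C.~Xia and J.~Yin, Anisotropic $p$-capacity and anisotropic Minkowski inequality, arXiv:2012.13933 (2020).

\end{thebibliography}
\end{document}
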